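\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mathrsfs,url,hyperref}

\title{A Short Proof of the Existence of Dirac Hamiltonians with Particle Creation at a Point Source}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Hilbert}{\mathscr{H}}
\newcommand{\Kilbert}{\mathscr{K}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\Nmax}{{N_{\max}}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\valpha}{\boldsymbol{\alpha}}
\newcommand{\vomega}{\boldsymbol{\omega}}
\newcommand{\vzero}{\boldsymbol{0}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ran}{Ran}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}\newtheorem{rmk}{Remark}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

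\begin{document}
\maketitle

\begin{abstract}
Henheik and Tumulka showed that an interior-boundary condition (IBC) can make a point source in 3 dimensions create Dirac particles if the source carries a Coulomb potential of strength $\sqrt3/2<|q|<1$, and that no creation is possible if the potential is weaker or absent. We give a short, self-contained proof of these results that needs neither the partial wave expansion nor the extension theory of radial Dirac operators. On functions with vanishing spherical means, the Coulomb potential is a small perturbation in the sense of Kato and Rellich. Only an 8-dimensional space of angular functions remains, and there an explicit substitution turns the source into a regular endpoint of a half-line.

\medskip

\noindent Key words: interior-boundary condition; Dirac--Coulomb operator; self-adjoint extension; particle creation.
\end{abstract}

\section{Introduction}

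A source concentrated at a point usually makes a Hamiltonian with particle creation ultraviolet divergent. Interior-boundary conditions (IBCs) \cite{TT21} avoid the divergence by tying the behavior of the $(N+1)$-particle wave function, as one particle approaches the source, to the $N$-particle wave function. For the Laplacian in 3 dimensions, this is known to yield self-adjoint Hamiltonians \cite{Yaf92,LSTT18}.

For the Dirac operator, Henheik and Tumulka \cite{HT22} obtained a negative and a positive result. Free Dirac particles cannot be created at a point, and a Coulomb potential $q/|\vx|$ with $|q|\leq\sqrt3/2$ does not change this. For $\sqrt3/2<|q|<1$, however, there is a self-adjoint IBC Hamiltonian on $\CCC\oplus L^2(\RRR^3,\CCC^4)$. Their construction expands in partial waves and then imports three facts about the radial operators, mainly from Gallone and Michelangeli \cite{GM19}: which of them are essentially self-adjoint, that the others have distinguished extensions, and how functions in the adjoint domains behave at $r=0$.

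Our main purpose is to prove the positive result (Theorem~\ref{thm:sa} below) without any of these inputs. The proof rests on two observations. First, if a function has mean zero on every sphere around the origin, then Poincar\'e's inequality on the sphere bounds the Coulomb term by $|q|/\sqrt2$ times the kinetic term. The Kato--Rellich theorem therefore disposes of all such functions at once. Second, it then suffices to study functions of the form $a(r)+(\valpha\cdot\vx/r)\,b(r)$ with $r=|\vx|$. For these, variation of constants reduces the problem to an integration by parts on a half-line. The negative results (Theorems~\ref{thm:nogo} and \ref{thm:weak}) take only a few more lines. Beyond basic operator theory and the Fourier transform, we quote just the Kato--Rellich theorem and the first nonzero eigenvalue of the Laplacian on the sphere.

Let us indicate what is owed to earlier work. The facts we derive about the Dirac--Coulomb operator are known; our contribution is the shorter route. Closest to it is the work of Cassano and Pizzichillo \cite{CP18,CP19}, who diagonalize the radial system in each partial wave, obtain the short distance asymptotics from weighted Hardy inequalities and trace lemmas, and assemble a boundary triple. Our substitution \eqref{ansatz} is a Cartesian form of this diagonalization in the lowest partial waves. Derezi\'nski and Ruba \cite{DR21} give another analysis of the radial operators. Both approaches cover more general couplings than ours does. That the higher partial waves contribute only $H^1$ functions is also known; see \cite[Sec.~1.2]{ELS19} and the references there. Our perturbation argument is the one Kato used for $|q|<1/2$ \cite[Sec.~V.5.4]{Kato}, with the standard gain available for functions of spherical mean zero. The last step, in which the vacuum sector cancels the boundary term, is that of \cite{HT22} in vector notation; Binz and Lampart \cite{BL21} treat this mechanism abstractly.

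Section~\ref{sec:results} states the theorems and compares them with the formulation in \cite{HT22}, where one formula needs a correction. Section~\ref{sec:proofs} contains the proofs.

\section{Results}
\label{sec:results}

We set $\hbar=c=1$, $\Q_1=\RRR^3\setminus\{\vzero\}$, and $\vx=r\vomega$ with $\vomega\in\SSS^2$. The Dirac matrices are $\valpha$ and $\beta$, the mass is $m\geq0$, and inner products are antilinear in the first argument.

\subsection{No-Go Theorem}

Let $\Nmax\geq1$ and $\Hilbert=\bigoplus_{N=0}^{\Nmax}S_\pm L^2(\RRR^3,\CCC^4)^{\otimes N}$, where $S_+$ symmetrizes and $S_-$ antisymmetrizes. If particles are created only at the origin, then the Hamiltonian has to extend the free Dirac operator $H^\circ=\sum_{j=1}^{\Nmax}(-i\valpha_j\cdot\nabla_j+m\beta_j)$ on the (non-dense) domain
\be
D^\circ=\{0\}\oplus\dots\oplus\{0\}\oplus S_\pm C_c^\infty\bigl(\Q_1^{\Nmax},(\CCC^4)^{\otimes\Nmax}\bigr)\,.
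\ee

\begin{thm}[{\cite[Thm.~1]{HT22}}]\label{thm:nogo}
Every self-adjoint extension of $(H^\circ,D^\circ)$ in $\Hilbert$ is block diagonal with respect to the splitting of $\Hilbert$ into the $\Nmax$-particle sector and its orthogonal complement.
\end{thm}

\subsection{Weak Coulomb Potentials}

For the other two theorems, let $\Hilbert=\CCC\oplus L^2(\RRR^3,\CCC^4)$, with elements $\psi=(\psi^{(0)},\psi^{(1)})$. Consider
\be
H_1=-i\valpha\cdot\nabla+m\beta+\frac qr\qquad\text{on}\qquad \sC:=C_c^\infty(\Q_1,\CCC^4)\,,
\ee
and put $D^\circ=\{0\}\oplus\sC$ and $H^\circ(0,\chi)=(0,H_1\chi)$. The domain $D_1^*$ of the adjoint $H_1^*$ consists of those $L^2$ functions whose image under the differential expression $H_1$, taken as a distribution on $\Q_1$, is again in $L^2$.

\begin{thm}[{\cite[Thm.~4]{HT22}}]\label{thm:weak}
If $|q|\leq\sqrt3/2$, then every self-adjoint extension of $(H^\circ,D^\circ)$ has the form $E_{00}\oplus\overline{H_1}$ with $E_{00}\in\RRR$.
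\end{thm}

\subsection{Existence of the IBC Hamiltonian}

Let $E\subset L^2(\SSS^2,\CCC^4)$ be the 4-dimensional space of constant spinors, with the inner product of $L^2(\SSS^2,\CCC^4)$. For $|q|<1$, define the numbers
\be
B=\sqrt{1-q^2}\,,\qquad \nu=4B(1+q)>0
\ee
and the matrix-valued functions on $\SSS^2$
\be\label{Fdef}
J(\vomega)=-i\valpha\cdot\vomega\,,\qquad F^\pm=(1+q\pm B)+(1+q\mp B)J\,.
\ee

\begin{thm}[{\cite[Thm.~6]{HT22}}]\label{thm:sa}
Let $\sqrt3/2<|q|<1$, let $g\in\CCC\setminus\{0\}$, and let $\xi\in E$ be a unit vector.
\begin{enumerate}
\item For every $\psi^{(1)}\in D_1^*$ there are unique $c_-,c_+\in E$ such that
\be\label{short}
\psi^{(1)}(r\,\cdot)=r^{-1-B}F^-c_-+r^{-1+B}F^+c_++o(r^{-1/2})
\ee
in $L^2(\SSS^2,\CCC^4)$ as $r\searrow0$.
\item Let $D$ be the space of all $\psi\in\CCC\oplus D_1^*$ that satisfy the IBC
\be\label{IBC}
c_-=g\,\psi^{(0)}\xi\,.
\ee
On $D$, the formulas
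\be\label{Hact}
(H\psi)^{(0)}=g^*\nu\,\scp{\xi}{c_+}\,,\qquad (H\psi)^{(1)}=H_1^*\psi^{(1)}
\ee
define a self-adjoint extension of $(H^\circ,D^\circ)$.
\item $H$ creates particles: it is not block diagonal in $\CCC\oplus L^2(\RRR^3,\CCC^4)$.
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite{HT22}, the theorem is phrased in terms of the spinor harmonics $\Phi^\pm_{m_j\kappa_j}$ with $m_j=\pm\frac12$ and $\kappa_j=\pm1$ \cite[Sec.~4.6]{Tha92}. They satisfy $J\Phi^\pm=\pm\Phi^\mp$, and the four functions $\xi_{m_j,1}:=-\Phi^-_{m_j,1}$ and $\xi_{m_j,-1}:=\Phi^+_{m_j,-1}$ form an orthonormal basis of $E$. To obtain that formulation, let $\xi$ be one of these basis vectors and expand $c_\pm$ in the basis. The angular functions $f^\pm_{m_j\kappa_j}=F^\pm\xi_{m_j\kappa_j}$ that appear are
\begin{subequations}
\begin{align}
f^\pm_{m_j,1}&=(1+q\mp B)\,\Phi^+_{m_j,1}-(1+q\pm B)\,\Phi^-_{m_j,1}\,,\label{f1}\\
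f^\pm_{m_j,-1}&=(1+q\pm B)\,\Phi^+_{m_j,-1}+(1+q\mp B)\,\Phi^-_{m_j,-1}\,.\label{f2}
\end{align}
\end{subequations}
In \cite{HT22}, the coefficients of \eqref{f1} are printed for both signs of $\kappa_j$. For $\kappa_j=-1$ they must be replaced by those of \eqref{f2}: by part~1, only multiples of \eqref{f2} can occur in that partial wave, and the printed vector is orthogonal to \eqref{f2}. The IBC and the constant $4B(1+q)$ are unaffected.
\end{rmk}

\begin{rmk}
The sense of the error term in \eqref{short} is left implicit in \cite{HT22}, where the proof treats one partial wave at a time. Within a partial wave, the angular space has finite dimension, so our estimate holds uniformly in $\vomega$. For the full wave function, no pointwise estimate is possible. Indeed, by Hardy's inequality and Lemma~\ref{lem:core} below, the domain of any self-adjoint extension of $H^\circ$ contains $\{0\}\oplus H^1(\RRR^3,\CCC^4)$, and an $H^1$ function can be essentially unbounded near each point of a sequence $\vx_n\to\vzero$.
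\end{rmk}

\begin{rmk}\label{rmk:family}
The proof also yields the larger family of \cite[Rem.~3]{HT22}. Write $\gamma_\pm=\scp{\xi}{c_\pm}$, and let $a_1,\dots,a_4\in\RRR$ satisfy $a_1a_4-a_2a_3=\nu$. Then parts 2 and 3 remain true if the IBC and the vacuum component of $H$ are replaced by
\be
c_-=\gamma_-\xi\,,\qquad a_1\gamma_-+a_2\gamma_+=g\psi^{(0)}\,,\qquad (H\psi)^{(0)}=g^*(a_3\gamma_-+a_4\gamma_+)\,.
\ee
\end{rmk}

\section{Proofs}
\label{sec:proofs}

We begin with two standard facts. They take the place of \cite[Thm.~3]{HT22} and of the theorem of Svendsen \cite{Sve81} used there. Theorem~\ref{thm:sa} needs only the case $N=1$ of the second.

\begin{lem}\label{lem:decouple}
Let $A$ be essentially self-adjoint in a closed subspace $\Kilbert$ of $\Hilbert$. Every self-adjoint extension $H$ of $A$ in $\Hilbert$ is block diagonal in $\Kilbert^\perp\oplus\Kilbert$, and its block in $\Kilbert$ is $\overline A$.
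\end{lem}

\begin{proof}
The bounded operator $(H\pm i)^{-1}$ maps $\Ran(A\pm i)$, which is dense in $\Kilbert$, into $\Kilbert$. So $\Kilbert$ is invariant under $(H+i)^{-1}$ and under its adjoint, and thus reduces $H$. The block in $\Kilbert$ is a self-adjoint extension of $A$, hence equal to $\overline A$.
\end{proof}

\begin{lem}\label{lem:core}
The space $C_c^\infty(\Q_1^N,(\CCC^4)^{\otimes N})$ is dense in $H^1(\RRR^{3N},(\CCC^4)^{\otimes N})$, and the free $N$-particle Dirac operator is essentially self-adjoint on it.
\end{lem}

\begin{proof}
Take a smooth function $\theta$ with $\theta=0$ on $[0,1]$ and $\theta=1$ on $[2,\infty)$, and put $\theta_\varepsilon=\prod_j\theta(|\vx_j|/\varepsilon)$. For $\chi\in C_c^\infty(\RRR^{3N})$, the function $(1-\theta_\varepsilon)\chi$ and its gradient are $O(1/\varepsilon)$ and are supported in a set of volume $O(\varepsilon^3)$. Hence $\theta_\varepsilon\chi\to\chi$ in $H^1$, which proves density. In Fourier space, the operator multiplies by a Hermitian matrix of linear growth. So $H^1$ is a core, and the $H^1$ norm dominates the graph norm.
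\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
The projection $S_\pm$ preserves the core of Lemma~\ref{lem:core} and commutes with the free operator. Thus, $H^\circ$ is essentially self-adjoint in the $\Nmax$-particle sector, and Lemma~\ref{lem:decouple} applies.
\end{proof}

From now on, $|q|<1$. We may take $m=0$, because the bounded self-adjoint term $0\oplus m\beta$ affects neither domains, nor self-adjointness, nor block diagonality. We write $T=-i\valpha\cdot\nabla+q/r$ for the resulting differential expression.

The matrix $J$ satisfies $J^\dagger=-J$ and $J^2=-1$, and it has mean zero over $\SSS^2$. In particular, $E\perp JE$. Let $P$ be the orthogonal projection of $L^2(\SSS^2,\CCC^4)$ onto $E$, that is, the spherical mean. Then
\be
\Pi=P+JPJ^\dagger
\ee
is the orthogonal projection onto $E\oplus JE$. We let $P$ and $\Pi$ act in $L^2(\RRR^3,\CCC^4)$ sphere by sphere; both preserve $\sC$ and commute with functions of $r$.

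Since $(1+q+B)^2-(1+q-B)^2=\nu\neq0$, the map $(y_+,y_-)\mapsto F^+y_++F^-y_-$ is an isomorphism from $E\times E$ to $E\oplus JE$. The elements of $\Ran\Pi$ are therefore exactly the functions
\be\label{ansatz}
\psi(r\vomega)=\sum_\pm r^{-1\pm B}F^\pm(\vomega)\,u_\pm(r)\qquad\text{with}\quad r^{\pm B}u_\pm\in L^2((0,\infty),E)\,.
\ee
The next two lemmas deal with $\Ran\Pi$ and with $\ker\Pi\subset\ker P$, respectively.

\begin{lem}\label{lem:low}
The projection $\Pi$ preserves $D_1^*$ and commutes with $T$ there. A function \eqref{ansatz} lies in $D_1^*$ if and only if $r^{\pm B}u_\pm'\in L^2$ for both signs. If $\phi,\psi\in\Pi D_1^*$ have the coefficient functions $v_\pm$ and $u_\pm$, then
\be\label{green0}
\scp{\phi}{T\psi}-\scp{T\phi}{\psi}=\nu\lim_{r\searrow0}w(r)\,,\qquad w:=\scp{v_+}{u_-}-\scp{v_-}{u_+}\,.
\ee
\end{lem}

\begin{proof}
We have $-i\valpha\cdot\nabla h(r)=h'(r)J$ for scalar $h$, and $-i\valpha\cdot\nabla J=-2/r$. So for numbers $s,a,b$,
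\be
T\bigl(r^{s-1}(a+bJ)\bigr)=r^{s-2}\Bigl(\bigl[qa-(s+1)b\bigr]+\bigl[(s-1)a+qb\bigr]J\Bigr)\,.
\ee
For $a=1+q+s$ and $b=1+q-s$, both square brackets equal $1-q^2-s^2$. Thus $T(r^{-1\pm B}F^\pm)=0$. For $\psi$ as in \eqref{ansatz}, the product rule now gives
\be\label{Tlow}
T\psi=J\sum_\pm r^{-1\pm B}F^\pm u_\pm'
\ee
as distributions on $\Q_1$. This proves the criterion for $\psi\in D_1^*$. It also shows that $T$ maps $\Pi\sC$ into $\Ran\Pi$. Being symmetric on $\sC$, $T$ then maps $(1-\Pi)\sC$ into $\ker\Pi$. Hence $T$ commutes with $\Pi$ on $\sC$, and by duality on $D_1^*$.

Multiplying out \eqref{Fdef}, we find that, up to multiples of $J$,
\be
(F^\pm)^\dagger JF^\pm\equiv0\,,\qquad (F^\mp)^\dagger JF^\pm\equiv\pm\nu\,.
\ee
Since $J$ has mean zero, \eqref{Tlow} yields
\be
\scp{\phi}{T\psi}=\nu\int_0^\infty\bigl(\scp{v_-}{u_+'}-\scp{v_+}{u_-'}\bigr)\,dr\,.
\ee
The left-hand side of \eqref{green0} is therefore $-\nu\int_0^\infty w'\,dr$. Both $w$ and $w'$ are integrable by the Cauchy--Schwarz inequality, as the weights $r^{B}$ and $r^{-B}$ cancel. So $w$ has a limit at $0$ and tends to zero at $\infty$, and \eqref{green0} follows.
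\end{proof}

\begin{lem}\label{lem:high}
$T$ is symmetric on $D_1^*\cap\ker P$. Every $\psi$ in this space lies in $H^1$ and satisfies $\|\psi(r\,\cdot)\|_{L^2(\SSS^2)}=o(r^{-1/2})$ as $r\searrow0$.
\end{lem}

\begin{proof}
Let $T_0=-i\valpha\cdot\nabla$ and $V=(q/r)(1-P)$, both on $\sC$. The first nonzero eigenvalue of $-\Delta_{\SSS^2}$ is 2, so for $\chi\in\sC$,
\be
\|V\chi\|^2\leq\frac{q^2}2\int_0^\infty\|\nabla_{\SSS^2}\chi(r\,\cdot)\|^2_{L^2(\SSS^2)}\,dr\leq\frac{q^2}{2}\|\nabla\chi\|^2=\frac{q^2}2\|T_0\chi\|^2\,.
\ee
The Kato--Rellich theorem \cite[Thm.~V.4.4]{Kato} states that adding a symmetric operator of relative bound less than 1 to an essentially self-adjoint operator preserves essential self-adjointness and the domain of the closure. By Lemma~\ref{lem:core}, it follows that $(T_0+V)^*$ is self-adjoint with domain $H^1$. If $\psi\in D_1^*$ and $P\psi=0$, then
\be
\scp{\psi}{(T_0+V)\chi}=\scp{\psi}{T\chi}=\scp{T\psi}{\chi}\qquad\text{for all }\chi\in\sC\,.
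\ee
Hence $\psi\in H^1$ and $T\psi=(T_0+V)^*\psi$, which also proves symmetry.

Finally, for $\chi\in\sC$ and $r>0$, the Cauchy--Schwarz inequality gives
\be
r^{1/2}\|\chi(r\,\cdot)\|_{L^2(\SSS^2)}\leq r^{1/2}\int_r^\infty\|\partial_t\chi(t\,\cdot)\|_{L^2(\SSS^2)}\,dt\leq\|\nabla\chi\|\,.
\ee
As $\sC$ is dense in $H^1$, the map $r\mapsto r^{1/2}\psi(r\,\cdot)$ is a uniform limit of continuous maps that vanish near $r=0$. So it tends to zero as $r\searrow0$.
\end{proof}

Together, the two lemmas show that \eqref{green0} holds for \emph{all} $\phi,\psi\in D_1^*$, where $v_\pm$ and $u_\pm$ now denote the coefficient functions of $\Pi\phi$ and $\Pi\psi$.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Here $B\geq\frac12$. Since $r^{-B}u_-'\in L^2$, the limit $u_-(0)$ exists, and it vanishes because $r^{-B}u_-\in L^2$. By Cauchy--Schwarz, $|u_-(r)|\leq Cr^{1/2+B}$, and likewise for $v_-$. Hence $r^{-1/2}w\in L^2$, which forces the limit in \eqref{green0} to vanish. So $H_1^*$ is symmetric, $H_1$ is essentially self-adjoint, and Lemma~\ref{lem:decouple} applies.
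\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sa}]
\emph{Asymptotics.} Now $0<B<\frac12$, so both $r^B$ and $r^{-B}$ are square integrable near 0. Let $\psi^{(1)}\in D_1^*$, and let $u_\pm$ be the coefficient functions of $\Pi\psi^{(1)}$. By Lemma~\ref{lem:low} and Cauchy--Schwarz, the limits $c_\pm:=u_\pm(0)$ exist and
\be
|u_\pm(r)-c_\pm|\leq\|t^{\mp B}\|_{L^2(0,r)}\,\|t^{\pm B}u_\pm'\|_{L^2(0,r)}=o(r^{1/2\mp B})\,.
\ee
Inserting this in \eqref{ansatz} and applying Lemma~\ref{lem:high} to $(1-\Pi)\psi^{(1)}$, we obtain \eqref{short}. The coefficients are unique because $-1-B<-1+B<-\frac12$ and $F^\pm$ are injective. They vanish for $\psi^{(1)}\in\sC$. Every pair $(c_-,c_+)\in E\times E$ occurs: take $u_\pm$ smooth, equal to $c_\pm$ near 0, and zero for large $r$. If $\phi^{(1)}\in D_1^*$ has the coefficients $d_\pm$, then \eqref{green0} reads
\be\label{green}
\scp{\phi^{(1)}}{T\psi^{(1)}}-\scp{T\phi^{(1)}}{\psi^{(1)}}=\nu\bigl(\scp{d_+}{c_-}-\scp{d_-}{c_+}\bigr)\,.
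\ee

\emph{Self-adjointness.} The operator $H$ extends $H^\circ$. It is densely defined, since $D$ contains $D^\circ$ as well as a vector with $\psi^{(0)}=1$. Let $\widehat H$ be the operator given by \eqref{Hact} on all of $\CCC\oplus D_1^*$. For $\phi\in\CCC\oplus D_1^*$ and $\psi\in D$, the terms containing $d_+$ cancel by \eqref{green} and \eqref{IBC}, leaving
\be\label{key}
\scp{\phi}{H\psi}-\scp{\widehat H\phi}{\psi}=\nu\,\scp{g\phi^{(0)}\xi-d_-}{c_+}\,.
\ee
The right-hand side vanishes for $\phi\in D$, so $H$ is symmetric.

Conversely, let $\phi\in D(H^*)$. Testing against $D^\circ$ shows that $\phi^{(1)}\in D_1^*$ and $(H^*\phi)^{(1)}=(\widehat H\phi)^{(1)}$. Thus, the left-hand side of \eqref{key} vanishes for every $\psi\in D$ with $\psi^{(0)}=0$. Among such $\psi$, the coefficient $c_+$ takes every value in $E$. Hence $d_-=g\phi^{(0)}\xi$, that is, $\phi\in D$. So $H$ is self-adjoint.

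\emph{Particle creation.} The domain $D$ contains a vector $(1,\psi^{(1)})$, but it does not contain $(1,0)$, because $g\neq0$. So the projection onto the vacuum sector does not preserve $D$, and $H$ is not block diagonal.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rmk:family}]
Replace the $\xi$-components $(\gamma_-,\gamma_+)$ of $(c_-,c_+)$ by
\be
\bigl(a_1\gamma_-+a_2\gamma_+\,,\ (a_3\gamma_-+a_4\gamma_+)/\nu\bigr)\,,
\ee
and keep the components orthogonal to $\xi$. This substitution is real with determinant 1, so it preserves \eqref{green}. The new coefficients still vanish on $\sC$ and take all values in $E\times E$. The proof of parts 2 and 3 used nothing else about them.
\end{proof}

\end{document}
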